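# The 2-Token Theorem for Infinite-State Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

The 2-token theorem of Lehtinen and Prakash states that a finite parity automaton is history-deterministic exactly when Eve wins the 2-token game on it. Prakash asked whether this remains true for infinite-state systems.

Call an accepted word *thin* if the graph formed by its accepting runs has a bounded number of pairwise disjoint infinite paths. We prove that if Eve wins the 2-token game on a finitely branching parity system, then a single strategy resolves the nondeterminism on all thin words. This contains the characterisation for finite automata, which our proof does not use.

We also show that thinness cannot be dropped. The characterisation fails for a one-counter coBüchi automaton. It also fails for Büchi and coBüchi systems in which the number of simultaneously reachable states grows arbitrarily slowly. Finally, if Adam's two tokens may lag behind the input, then the game characterises history-determinism for every finitely branching parity system with a Borel language.

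# 1 Introduction

## 1.1 History-determinism and token games

In the *history-determinism game* on a nondeterministic automaton, Adam supplies letters one at a time and Eve answers each with a transition. The automaton is *history-deterministic* (HD) if Eve can obtain an accepting run whenever Adam's word is in the language [HP06].

In the *2-token game*, Adam must also build two runs of his own. In each round he chooses a letter, Eve moves her token, and then he moves both of his. Eve wins if her run is accepting or both of his are rejecting. She clearly wins this game on every HD automaton.

Bagnol and Kuperberg proved the converse for finite Büchi automata and conjectured it for parity automata [BK18]. Boker, Kuperberg, Lehtinen, and Skrzypczak settled the coBüchi case [BKLS20]. The full conjecture is the 2-token theorem of Lehtinen and Prakash [LP25], which is the main result of Prakash's thesis [Pra25].

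For infinite-state systems, token games have been used with safety and reachability conditions [BHL+24], and for visibly pushdown automata on finite words [GJLZ24]. The proof for parity automata relies on finiteness to find cycles among states and to make its normalisation procedures terminate. Open Problem 5 of [Pra25] asks whether the theorem extends to labelled transition systems with parity acceptance.

## 1.2 Contributions

A *system* is a parity automaton whose states and letters form countable sets. Its priorities lie in a finite interval, and each state has a finite nonempty set of transitions on each letter. We make no assumption of computability or finite presentation.

**Contribution I: the 2-token theorem on thin words.** Draw the accepting runs on a word $w$ in one graph, identifying two runs whenever they are in the same state at the same time. An accepted word $w$ is *thin* if there is a finite bound on the number of pairwise vertex-disjoint infinite paths in this graph. The paths may start anywhere, and the bound may depend on $w$.

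> **Theorem A.** *If Eve wins the 2-token game on a system, then she has a strategy in the history-determinism game that produces an accepting run on every thin word. In particular, a system whose accepted words are all thin is HD if and only if Eve wins the 2-token game on it.*

The *width* of a finite word is the number of states reachable on it. A family of $m$ disjoint infinite paths occupies $m$ distinct states at all sufficiently late times. This gives the following consequence.

**Corollary 1.1.** *Suppose that, for each accepted word $w$ of a system, either the widths of the prefixes of $w$ do not tend to infinity, or $w$ has finitely many accepting runs. Then the system is HD if and only if Eve wins the 2-token game on it.*

Besides finite automata, this covers all finitely ambiguous systems. It also covers a finite nondeterministic control with access to any storage whose contents are determined by the input, such as several input-driven counters with zero tests.

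**Contribution II: the restriction is necessary.** The unrestricted question has a negative answer, and the width condition in Corollary 1.1 is sharp.

> **Theorem B.** *Each of the following classes contains a system that is not HD and on which Eve wins the 2-token game.*
>
> 1. *One-counter coBüchi automata.*
> 2. *For any nondecreasing unbounded $f:\mathbb N\to\{1,2,\dots\}$, coBüchi systems over a finite alphabet in which words of length $n$ have width at most $f(n)$.*
> 3. *For any such $f$, Büchi systems with the same restrictions.*

**Contribution III: lagging tokens.** In the *lagging 2-token game*, Adam may postpone the moves of his tokens. A token counts only if it eventually reads the whole word. With this change, thinness is no longer needed.

> **Theorem C.** *A system with a Borel language is HD if and only if Eve wins the lagging 2-token game on it.*

These results concern the characterisation in the 2-token theorem. We make no new claim about the complexity of the problem for finite automata.

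## 1.3 An overview of techniques

We keep several ideas from [LP25, Pra25]: induction on the parity index, pruning until Eve wins from everywhere, changing priorities according to optimal ranks, and finding a state that covers itself. The use of ranks in this setting goes back to Kuperberg and Skrzypczak [KS15]. Playing against a token that copies Eve is familiar from the safety and reachability cases [BL23].

Two ingredients replace finiteness. First, the sets of words that Eve can handle are closed under countable unions, and every Borel set that she cannot handle contains a closed set that she cannot handle. We may therefore assume that a finite amount of data is the same on all remaining words.

Second, we do not require the modification of priorities to terminate. On a thin word, it separates infinite paths into only finitely many classes. After restricting the set of words, it has no relevant effect during a long block of consecutive stages. One token for each stage gives more infinite paths than can be disjoint, so two tokens meet. Their meeting point is the state that covers itself.

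## 1.4 Organisation of the paper

Section 2 sets up the induction, and Section 3 develops the modification of priorities. Sections 4 and 5 contain the two induction steps and conclude the proof of Theorem A. Section 6 proves Theorems B and C, and Section 7 lists open problems.

# 2 Systems and Token Games

A run is accepting if the least priority occurring infinitely often on its transitions is even. Until the end of Section 5, we fix a system $\mathcal A$ over an alphabet $\Sigma$ on which Eve wins the 2-token game.

**The unfolding.** The unfolding of $\mathcal A$ has a vertex $(u,q)$ for each finite word $u$ and each state $q$ reachable on $u$. Its edges are given by the transitions. The vertex $(u,q)$ lies *over* $u$, and an infinite word *passes through* it if it has $u$ as a prefix. There are countably many vertices, and finitely many over each word.

A path is *on* $w$ if $w$ passes through all its vertices. A *ray* is an infinite path, starting at any vertex. The *breadth* of $w$ in a subgraph is the supremum of the sizes of families of pairwise vertex-disjoint rays on $w$ in that subgraph.

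We give $\Sigma^\omega$ the product topology. König's lemma gives the following fact.

> **(K)** For a subgraph and finitely many of its vertices, the words on which the subgraph has pairwise disjoint rays from these vertices form a closed set.

In particular, breadth in a fixed subgraph is a Borel function of the word.

**Subsystems.** A *subsystem* $S$ consists of a closed set $F\subseteq\Sigma^\omega$, called its *domain*, and a subgraph of the unfolding lying over prefixes of words of $F$. A vertex over $u$ must have an outgoing edge on $a$ whenever $ua$ is such a prefix. Priorities may be changed, provided that every ray of $S$ is accepting in $S$ exactly when it is accepting in $\mathcal A$.

In games on $S$, Adam's letters must always form a prefix of a word of $F$. As $F$ is closed, the infinite word he plays belongs to $F$. For vertices over the same word, $G_2(y;x_1,x_2)$ denotes the 2-token game with Eve at $y$ and Adam at $x_1,x_2$.

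Eve will often simulate additional *virtual* tokens. We repeatedly use two facts. Her move in a round does not depend on the moves of Adam's tokens in that round. Also, after any finite play, the remainder of a winning strategy is winning from the position reached.

## 2.1 Small sets

The first lemma extends the passage from two tokens to finitely many in [BK18].

**Lemma 2.1.** *Let $E$ be a set of edges of a subsystem. Suppose that Eve wins $G_2(y;x_n,y)$ using only edges of $E$, for every $n\geq1$. Then she can play from $y$, using only edges of $E$, against tokens starting at $x_1,x_2,\dots$, so that her ray is accepting whenever one of theirs is.*

*Proof.* Place tokens $e_1,e_2,\dots$ at $y$. Token $e_n$ follows a winning strategy against Adam's $n$th token and $e_{n+1}$. This is well defined, since each move depends only on the current letter and on earlier rounds. If Adam's $n$th token is accepting, then so are $e_n,e_{n-1},\dots,e_1$. Eve follows $e_1$. ∎

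Call $X\subseteq\Sigma^\omega$ *small* if some strategy in the history-determinism game on $\mathcal A$ produces an accepting run on every word of $X$. It is enough to have such a strategy in a subsystem, starting at a vertex through which all words of $X$ pass. Indeed, Eve can first follow a fixed run to that vertex.

**Lemma 2.2.**

1. *A countable union of small sets is small.*
2. *A Borel set that is not small has a closed subset that is not small.*

*Proof.* For (1), apply Lemma 2.1 at the initial vertex, with one virtual token following each of the given strategies. The same argument for finitely many strategies appears in [HK23].

For (2), let $X$ be the set. Consider the history-determinism game in which Eve wins if the word is outside $X$ or her run is accepting. Games with Borel winning conditions are determined [Mar75], so Adam has a winning strategy. Let $F$ be the set of words occurring in plays consistent with it. Then $F\subseteq X$, and $F$ is closed by finite branching and König's lemma. Every strategy of Eve fails on some word of $F$. ∎

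## 2.2 Winning from everywhere

The next lemma is a version of [Pra25, Theorem I].

**Lemma 2.3.** *Suppose that Eve wins $G_2(r;r,r)$ in a subsystem $S$ using only edges from a set $E$. There is a set $Z\ni r$ of vertices reachable from $r$ with the following property. For $y\in Z$ and any $x_1,x_2$ reachable from $r$ and over the same word as $y$, Eve wins $G_2(y;x_1,x_2)$ in $S$ using only edges of $E$ between vertices of $Z$.*

*Proof.* In this proof, "reachable" means reachable from $r$ in $S$. Let $Z$ consist of the reachable vertices from which Eve wins, within $E$, against every pair of reachable vertices over the same word. Then $r\in Z$.

Let $y\in Z$ and $x_1,x_2$ lie over $u$. For every finite path starting at a reachable vertex over $u$, add two virtual tokens. They follow that path for as long as the letters permit, and move arbitrarily afterwards. By Lemma 2.1, Eve can win within $E$ against all these tokens together with Adam's two.

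After any finite play, every reachable vertex over the current word carries at least two virtual tokens. The remainder of her strategy wins however those tokens continue. Her current vertex therefore belongs to $Z$. ∎

## 2.3 Good subsystems

Languages of infinite systems need not be Borel. Finite breadth removes this difficulty.

**Lemma 2.4.** *For a subsystem $S$, the words that have finite breadth in $S$ and an accepting ray in $S$ form a Borel set.*

*Proof.* Fix an even priority $e$, and keep only the edges of priority at least $e$. Let $w$ have finite breadth. Write $b(x)$ for the breadth of $w$ in the part reachable from $x$. We claim that there is a ray on $w$ with infinitely many edges of priority $e$ if and only if the following Borel condition holds:

> For some $x$, infinitely many edges of priority $e$ on $w$ are reachable from $x$ and have a target $y$ with $b(y)=b(x)$.

Given such a ray, $b$ is nonincreasing along it, and we take $x$ after $b$ has become constant.

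Conversely, let $y$ be one of the targets in the condition. Every ray from $x$ on $w$ meets the part reachable from $y$, since otherwise $b(x)>b(y)$. By König's lemma, only finitely many vertices on $w$ are reachable from $x$ but not from $y$. Hence $y$ reaches another of the edges in the condition. Repeating this gives the ray.

The lemma follows by taking the union over $e$. ∎

**Definition 2.5.** A subsystem $S$ with domain $F$ is *good* if the following hold.

1. Every word of $F$ passes through a vertex of $S$ and has finite breadth in $S$.
2. Every vertex starts an accepting ray of $S$ on every word of $F$ passing through it.
3. Eve wins the 2-token game in $S$ from every triple of vertices over the same word.

**Proposition 2.6.** *The domain of every good subsystem is small.*

We prove this by induction on the size of an interval $[c,d]$ containing the priorities. If $c=d$ and the domain is nonempty, then $c$ is even and all rays are accepting. The words of the domain passing through a given vertex then form a small set, and Lemma 2.2(1) applies.

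For the induction step, fix a good subsystem $S$ with domain $F$ and priorities in $[c,d]$, where $c<d$. Assume the proposition for $[c+1,d]$, and suppose for a contradiction that **$F$ is not small**.

# 3 Refinement and Stabilisation

## 3.1 Refining the priorities

An edge is *quiet* if its priority exceeds $c$, and is a *$c$-edge* otherwise. We distinguish two tokens of the 2-token game, according to the parity of $c$.

| | Leader | Partner |
|---|---|---|
| $c$ odd | Adam's first token | Eve's token |
| $c$ even | Eve's token | Adam's first token |

A *plan for $v$* consists of a position of the 2-token game in $S$ with the leader at $v$, a winning strategy for Eve from that position, and a flag, either `lower` or `keep`. Every vertex has a plan.

A round consistent with the strategy is *admissible* if the leader takes a quiet edge. It produces a new plan, which uses the remainder of the strategy. The flag stays the same, except that it *flips* in these two cases:

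- from `lower` to `keep`, if the leader takes an edge of priority $c+1$;
- from `keep` to `lower`, if the partner takes a $c$-edge.

No infinite sequence of admissible rounds contains infinitely many flips. Otherwise, the least recurring priority would be $c+1$ for the leader and $c$ for the partner. For either parity of $c$, Adam's first token would be accepting and Eve's would be rejecting.

We can thus define the ordinal *rank* of a plan $P$ as the supremum of $\operatorname{rank}(P')+1$, over all plans $P'$ obtained from $P$ by admissible rounds that include a flip. An admissible round does not increase the rank, and a flip decreases it.

Order the pairs (rank, flag) lexicographically, with any fixed order on the flags. Let $\operatorname{val}(v)$ be the least pair of any plan for $v$, and call the plans attaining it *optimal*. We obtain the following property.

> **(V)** If an admissible round from an optimal plan moves the leader from $v$ to $v'$, then $\operatorname{val}(v')\leq\operatorname{val}(v)$. If equality holds, then the flag did not flip and the new plan is optimal.

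**The refinement $S^+$.** Keep all vertices and all $c$-edges. Treat each quiet edge from $v$ to $v'$ as follows.

1. If $\operatorname{val}(v')>\operatorname{val}(v)$, delete it.
2. If $\operatorname{val}(v')<\operatorname{val}(v)$, give it priority $c$.
3. If the values are equal and have flag `keep`, leave it unchanged.
4. If the values are equal and have flag `lower`, delete it if its priority is $c+1$, and otherwise decrease its priority by $2$.

**Lemma 3.1.** *The refinement $S^+$ is a good subsystem with domain $F$ and priorities in $[c,d]$. Moreover:*

1. *Let $c$ be odd. Then no edge is deleted. If $\operatorname{val}(x)$ has flag `keep`, then for some $y,z$, Eve has a winning strategy in $G_2(y;x,z)$ under which her edges are quiet in $S$ for as long as the first token's edges are quiet in $S^+$.*
2. *Let $c$ be even, and let $\operatorname{val}(y)$ have flag `keep`. Then for some $x$, Eve can play from $y$ in $S^+$ against one token from $x$ in $S$, so that the token's edges are quiet in $S$ for as long as hers are quiet in $S^+$.*

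*Proof.* Consider a ray of $S^+$. If it has infinitely many $c$-edges in $S$, it also has them in $S^+$. Otherwise its values are eventually nonincreasing, and hence eventually constant. From then on, its priorities are either all unchanged or all decreased by $2$. Acceptance is therefore preserved.

Let $c$ be odd. The leader belongs to Adam and can take any quiet edge. By (V), no quiet edge increases the value, and every edge of priority $c+1$ from a vertex with flag `lower` decreases it. Nothing is deleted, so $S^+$ is good.

Now take an optimal plan with flag `keep`. While the leader is quiet in $S^+$, its value is constant. By (V), there is no flip, so Eve takes no $c$-edge of $S$. This proves (1).

Let $c$ be even. The leader is now Eve's token. By (V), the edge chosen by an optimal plan is never deleted. Eve can therefore play in $S^+$ by following an optimal plan against two virtual tokens. She takes a fresh optimal plan whenever her edge is a $c$-edge of $S$ or decreases the value. Otherwise the current plan remains optimal.

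To play against two real tokens in $S$, she moves the first virtual token by a winning 2-token strategy in $S$ against them, and moves the second arbitrarily. If she changes plans infinitely often, she takes infinitely many $c$-edges of $S^+$ and is accepting. If she keeps one plan forever, an accepting real token makes the first virtual token accepting, and hence makes her accepting.

She thus wins from every triple while moving in $S^+$, even against tokens moving in $S$. Letting those tokens follow an accepting ray also gives condition (2) of Definition 2.5. So $S^+$ is good.

Finally, take an optimal plan with flag `keep`, and let $x$ be the partner's vertex. While Eve is quiet in $S^+$, there is no flip, so the partner takes no $c$-edge. After her first $c$-edge in $S^+$, she may continue arbitrarily. This proves (2). ∎

## 3.2 Stabilisation

Set $S_0=S$ and $S_{l+1}=S_l^+$, and write $\operatorname{val}_l$ for the value function of $S_l$. A path is *$l$-quiet* if all its edges are quiet edges of $S_l$. An $(l+1)$-quiet path is $l$-quiet, and $\operatorname{val}_l$ is constant along it.

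**Lemma 3.2.** *Let $X\subseteq F$ be Borel and not small. There are a closed set $F'\subseteq X$ that is not small and integers $k<K$ with the following properties. Every word of $F'$ has breadth at most $K-k$ in $S$. Moreover, if $k\leq i<j\leq K$ and $x$ starts a $j$-quiet ray on some word of $F'$, then:*

1. *$\operatorname{val}_i(x)$ has flag `keep`;*
2. *every $i$-quiet ray of $S_j$ from $x$, on any word of $F'$, is $j$-quiet.*

*Proof.* For $w\in X$, let $\Theta(w)$ contain the empty sequence and every sequence $(\lambda_0,\dots,\lambda_l)$ for which some $l$-quiet ray on $w$ has $\operatorname{val}_h$ constantly equal to $\lambda_h$, for all $h\leq l$. This set is closed under prefixes, so it is a tree.

Let $m\geq1$ be the breadth of $w$ in $S$. Rays witnessing incomparable sequences are disjoint, because they differ in some value. Thus $\Theta(w)$ has at most $m$ maximal branches.

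Each flag `lower` among $\lambda_0,\dots,\lambda_{l-1}$ decreases the priorities of a witnessing ray by $2$. Each branch therefore contains only finitely many such flags. Consequently, there is a $k$ such that every sequence of length greater than $k$ is the only child of its parent and ends with flag `keep`.

Put $K=k+m$, and let $\theta$ be the finite tree of sequences of length at most $K$ in $\Theta(w)$. The functions $\operatorname{val}_l$ take only countably many values altogether, so only countably many triples $(k,m,\theta)$ arise. For each of them, consider the words of $X$ that have breadth $m$ and whose tree, truncated to length $K$, is $\theta$. This set is Borel by (K). By Lemma 2.2, one of these sets contains a closed set $F'$ that is not small. Fix its triple.

Let $x,i,j$ be as in the statement. The $j$-quiet ray from $x$ shows that
$$(\operatorname{val}_0(x),\dots,\operatorname{val}_l(x))\in\theta\qquad\text{for all }l<j.$$
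Taking $l=i$ gives (1).

For (2), let $t$ be a ray of $S_j$ from $x$ on a word of $F'$, and suppose it is $l$-quiet, where $i\leq l<j$. The first $l$ value functions are constant on $t$. Since its edges survive in $S_{l+1}$, the function $\operatorname{val}_l$ is nonincreasing on $t$. Let $\lambda$ be its eventual value. A tail of $t$ shows that
$$(\operatorname{val}_0(x),\dots,\operatorname{val}_{l-1}(x),\lambda)\in\theta.$$
This sequence has length $l+1>k$, so it is the only child of its parent. Hence $\lambda=\operatorname{val}_l(x)$, and this value has flag `keep`. Thus $\operatorname{val}_l$ is constant on all of $t$, and the priorities of $t$ are unchanged in $S_{l+1}$. So $t$ is $(l+1)$-quiet, and (2) follows by induction. ∎

# 4 The Even to Odd Induction Step

Suppose that $c$ is odd. All the $S_l$ then have the same edges and the same accepting rays. Apply Lemma 3.2 with $X=F$ to obtain $F'$, $k$, and $K$.

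For $i<j$, say that $y$ *$(i,j)$-guards* $x$ if, for some $z$, Eve has a winning strategy in $G_2(y;x,z)$ under which her path is $i$-quiet for as long as the first token's path is $j$-quiet. This is our counterpart of safe-coverage in [Pra25].

The relation persists along plays of this strategy while the first token is $j$-quiet. It also composes: if $y'$ $(h,i)$-guards $y$ and $y$ $(i,j)$-guards $x$, then $y'$ $(h,j)$-guards $x$. To see this, run the strategy from $y$ on a virtual token, and use that token as the first opponent of $y'$.

**Lemma 4.1.** *For every $w\in F'$, there are $k\leq i<j\leq K$ and a vertex $x$ that $(i,j)$-guards itself and starts a $j$-quiet ray on $w$.*

*Proof.* As $c$ is odd, an accepting ray of $S_K$ on $w$ has a $K$-quiet tail $t_K$.

Suppose that we have an $l$-quiet ray $t_l$ on $w$, with $l>k$. By Lemmas 3.2(1) and 3.1(1), some vertex $(l-1,l)$-guards its first vertex. Playing the guarding strategy against $t_l$ gives an $(l-1)$-quiet ray $t_{l-1}$. At every time, its vertex $(l-1,l)$-guards the vertex of $t_l$.

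We obtain $K-k+1$ rays, which is more than the breadth of $w$. So two of them, $t_i$ and $t_j$ with $i<j$, share a vertex $x$. Compose the guarding relations at that time. ∎

There are countably many triples $(x,i,j)$. By Lemma 2.2(1), we can fix one that arises in Lemma 4.1 and for which
$$F''=\{w\in F' : x\text{ starts a }j\text{-quiet ray on }w\}$$
is not small. This set is closed by (K).

**Lemma 4.2.** *On the domain $F''$, Eve wins $G_2(x;x,x)$ in $S_j$ using only $j$-quiet edges.*

*Proof.* Eve follows the strategy by which $x$ guards itself, against two virtual tokens. The first copies her moves. The second follows a winning 2-token strategy against Adam's real tokens. Her ray is then accepting whenever one of his is.

Fix $w\in F''$. We show by induction that her path so far is $j$-quiet and that her current vertex starts a $j$-quiet ray on $w$. This holds at the start.

Suppose that it holds now, and imagine that the first virtual token stopped copying her and followed such a ray. Its entire ray from $x$ would be $j$-quiet. Eve's entire ray would then be $i$-quiet, and hence $j$-quiet by Lemma 3.2(2).

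Her next move is the same in the imagined play and in the real one. It is therefore $j$-quiet and leads to a vertex that starts a $j$-quiet ray on $w$. ∎

Apply Lemma 2.3 to $S_j$ on the domain $F''$, with $r=x$ and with $E$ the set of $j$-quiet edges. The edges of $E$ between vertices of $Z$ form a subsystem with priorities in $[c+1,d]$.

This subsystem is good. Its breadths are finite, and Eve wins from every triple. She also obtains an accepting ray from any of its vertices by playing against an accepting ray of $S_j$ that starts at $x$.

By the induction hypothesis, $F''$ is small. This contradiction completes the case where $c$ is odd.

# 5 The Odd to Even Induction Step

Suppose that $c$ is even. We first discard the words on which a $c$-edge can become unreachable.

For a stage $l$ and a vertex $x$, let $U_{l,x}$ be the set of words of $F$ that pass through $x$ and on which no path of $S_l$ from $x$ contains a $c$-edge. This set is closed. The part of $S_l$ reachable from $x$ on these words is a good subsystem with priorities in $[c+1,d]$. Thus $U_{l,x}$ is small by the induction hypothesis.

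It follows that
$$X=F\setminus\bigcup_{l,x}U_{l,x}$$
is Borel and not small. Apply Lemma 3.2 to obtain $F'$, $k$, and $K$. For the rest of this step, all games have domain $F'$, and all vertices lie over prefixes of its words.

Let $W_l$ be the set of vertices from which Eve, moving in $S_l$, can force a $c$-edge of $S_l$ on every word. If every vertex were in $W_K$, she could force infinitely many $c$-edges, and $F'$ would be small. Hence some vertex $y_K$ is outside $W_K$.

For $i<j$, say that $y$ *$(j,i)$-dominates* $x$ if Eve can play from $y$ in $S_j$ against one token from $x$ in $S_i$, so that the token's path is $i$-quiet for as long as hers is $j$-quiet. This is our counterpart of reach-covering in [Pra25].

Domination composes by means of a virtual token, and it persists while Eve's path is $j$-quiet. Also, if $y$ $(j,i)$-dominates $x$ and $x\in W_i$, then $y\in W_j$, since the opposing token can follow a forcing strategy.

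**Lemma 5.1.** *There are $k\leq i<j\leq K$ and a vertex $x\notin W_i$ that $(j,i)$-dominates itself and starts a $j$-quiet ray on a word of $F'$.*

*Proof.* Any vertex outside $W_l$ starts an $l$-quiet ray on some word of $F'$. If $l>k$, Lemmas 3.2(1) and 3.1(2) show that it $(l,l-1)$-dominates some vertex, which must lie outside $W_{l-1}$. Starting with $y_K$, we obtain a chain $y_K,y_{K-1},\dots,y_k$.

Put a token on each of these vertices. Token $k$ moves arbitrarily in $S_k$. For $l>k$, token $l$ follows its dominating strategy against token $l-1$.

At a vertex outside $W_K$, there is a permitted letter on which all edges of $S_K$ are quiet and lead outside $W_K$. Otherwise that vertex would itself belong to $W_K$. In each round, play such a letter for token $K$.

The resulting word belongs to $F'$. Token $K$ is $K$-quiet and stays outside $W_K$. Descending through the chain, token $l$ is $l$-quiet and stays outside $W_l$, and all the domination relations persist. There are $K-k+1$ rays, so two of them share a vertex $x$. Composing the relations at that time proves the lemma. ∎

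The next lemma contradicts Lemma 5.1.

**Lemma 5.2.** *Let $k\leq i<j\leq K$. If $x$ $(j,i)$-dominates itself and starts a $j$-quiet ray on a word of $F'$, then $x\in W_i$.*

*Proof.* Let $\sigma$ be the dominating strategy. If the opposing token takes a $c$-edge of $S_i$, then Eve's ray is not $j$-quiet. By Lemma 3.2(2), it is not $i$-quiet either. Thus, from now on using only the priorities of $S_i$, the strategy has this property:

> If the opposing token ever takes a $c$-edge, then Eve does too.

Let Eve follow $\sigma$ against a virtual token that copies her, until she takes a $c$-edge or enters $W_i$. In the latter case she switches to a forcing strategy. We show that one of these events occurs on every $w\in F'$ passing through $x$.

For a vertex $v$ on $w$, let $n(v)$ be the least length of a path of $S_i$ from $v$ on $w$ that contains a $c$-edge or ends in $W_i$. It is finite because $w\notin U_{i,v}$.

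Suppose that Eve is at $v$ and neither event has occurred. Imagine that the virtual token follows a shortest such path for $n(v)$ rounds, and then follows a forcing strategy if it has not yet taken a $c$-edge. On every continuation of the word after these rounds, the token's ray contains a $c$-edge, and so does Eve's. Her path during the $n(v)$ rounds must therefore contain a $c$-edge or end in $W_i$.

The first edge of this path is also her next edge in the real play. So she either takes a $c$-edge or strictly decreases $n$. This cannot continue forever without one of the two events. ∎

This completes both induction steps and proves Proposition 2.6.

## 5.1 The 2-token theorem on thin words

*Proof of Theorem A.* Apply Lemma 2.3 to the whole unfolding and its initial vertex, allowing all edges. Let $R$ be the subsystem induced on $Z$.

If $w$ is accepted by $\mathcal A$, then every vertex of $R$ on $w$ starts an accepting ray in $R$, obtained by playing against an accepting run. Every edge of $R$ on $w$ therefore lies on an accepting run of $\mathcal A$. In particular, every thin word belongs to
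$$X=\{w : w\text{ has finite breadth in }R\text{ and an accepting ray in }R\}.$$

This set is Borel by Lemma 2.4, and its words are accepted by $\mathcal A$. If it were not small, Lemma 2.2(2) would give a closed subset that is not small. The restriction of $R$ to that subset would be good, contrary to Proposition 2.6. Hence $X$ is small. ∎

# 6 When the Breadth is not Finite

## 6.1 Counterexamples

In both examples, a run must guess part of the input in advance. Some states permit later guesses than others, which lets Eve copy Adam's guesses. No state lets her avoid guessing altogether.

**A one-counter coBüchi automaton.** The letters are $+,-,0,1$. A state $(h,g)\in\mathbb Z\times\{0,1\}$ consists of a *height* and a *guess*. The initial state is $(0,0)$. The transitions are as follows.

- On $+$ or $-$, an *ordinary* transition changes the height by $+1$ or $-1$, respectively, and has priority $2$.
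- On a bit $b$, an ordinary transition preserves the height. It has priority $1$ if $h>0$ and $g\neq b$, in which case it is an *error*. Otherwise it has priority $2$.
- On every letter other than $-$, there is also a *slip*. It has priority $1$ and leads to a height one below that of the ordinary transition.
- The new guess can be chosen freely if the transition has priority $1$ or its source has $h\leq0$. Otherwise the guess is preserved.

Keeping $|h|$ in a counter and the sign in the control state gives a one-counter automaton with zero tests.

**Lemma 6.1.** *This automaton is not HD, and Eve wins the 2-token game on it.*

*Proof.* In the history-determinism game, Adam plays blocks $+^n b\,-^n$. Eve's height is at most $0$ at the start of each block. He plays $+$ until her height is positive, and then takes $b$ to be the opposite of her guess.

Every completed block costs her a priority $1$. If a block never ends, she slips infinitely often. In both cases her run is rejecting. The word is accepted by a run that never slips and guesses $b$ on the first letter of each block.

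In the 2-token game, call the token of Adam with fewer priority-$1$ transitions so far the *favourite*, preferring the first on ties. Eve slips whenever a slip is available and her height is at least the favourite's. Whenever she can choose her guess, she copies the favourite's current guess.

Suppose that one of Adam's runs is accepting. Eventually the favourite is fixed and takes only priority-$2$ transitions. If the word ends in $-^\omega$, Eve is accepting. Otherwise, after finitely many further slips, her height stays strictly below the favourite's and she never slips again.

From then on, consider the invariant that her guess equals the favourite's whenever her height is positive. If her height is positive after a round, it was nonnegative before that round. The favourite's height was then positive, so his guess did not change. The invariant is therefore established by any round in which she can choose her guess, and it is preserved by every other round.

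Her next error, if there is one, establishes the invariant. Any later error would force the favourite to take a priority-$1$ transition as well. Her run is thus accepting. ∎

**A Büchi system.** A word is *well formed* if it is $a^1v_1a^2v_2\cdots$, with $v_n\in\{0,1\}^n$. When the input ceases to be a prefix of such a word, the system moves to a rejecting sink.

Suppose that a run has had $s\leq n-1$ *successes* before block $n$. On the $(n-s)$th letter $a$ of this block, it chooses a subset of $\{0,1\}^n$ of size at most $2^{n-s-1}$. It has a success in this block if $v_n$ belongs to that set. The transition completing a success has priority $0$, and all others have priority $1$. A state records the input so far, the number of successes, and the current set.

**Lemma 6.2.** *This system is not HD, and Eve wins the 2-token game on it.*

*Proof.* Every well-formed word is accepted by choosing the singletons $\{v_n\}$. In the history-determinism game, Eve's set contains at most half of $\{0,1\}^n$, so Adam can always avoid it.

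In the 2-token game, suppose that Eve enters block $n$ with $s$ successes. Any token of Adam with more than $s$ successes chooses its set in an earlier round than she does. That set has size at most $2^{n-s-2}$. She can therefore choose the union of the sets of these tokens.

Whenever a token that is ahead of her succeeds, she succeeds too. No token ever leads her by more than one success, so she is accepting whenever one of them is. ∎

*Proof of Theorem B.* Part (1) is Lemma 6.1. For (2) and (3), take the corresponding example, and let $N_t$ bound the width of its words of length $t$. Choose positive integers $\tau_1<\tau_2<\cdots$ with $f(\tau_t)\geq N_t$.

Add a clock to the states, and read the $t$th original letter at position $\tau_t$. At all other positions, expect a new letter $\#$, which preserves the original state and has the larger of the two priorities. Any departure from this schedule leads to a single rejecting sink. The winners of both games are unchanged, and words of length $n$ have width at most $f(n)$. ∎

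## 6.2 Lagging tokens

In the lagging game, after each move of Eve, Adam may extend the path of each of his tokens by any number of edges, possibly none, along the letters played so far. Eve wins if her ray is accepting or neither of his paths is an accepting ray.

*Proof of Theorem C.* Eve wins this game on every HD system. Conversely, suppose that she wins it. She then also wins the ordinary game, so Lemma 2.2 applies. Lemmas 2.1 and 2.3 hold for the lagging game with the same proofs, where the additional virtual tokens do not lag.

Call a subsystem *lag-good* if it satisfies Definition 2.5 with the lagging game in condition (3), and without the requirement of finite breadth. We show that the domain $F$ of a lag-good subsystem $S$ is small. The induction is again on the interval $[c,d]$ of priorities, with the same base case.

**Even $c$.** Define the closed sets $U_{0,x}$ as in Section 5. They are small by induction. From any vertex, Eve can simulate a lagging token as follows. It waits until the input carries a path from its current vertex to a $c$-edge, follows that path through the edge, and repeats.

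This token is accepting on every word that passes through its starting vertex and lies outside all the $U_{0,x}$. Playing against it makes Eve accepting on these words too. Hence $F$ is a countable union of small sets.

**Odd $c$.** Suppose that $F$ is not small. Remove from $F$ all its small subsets of the form $F\cap u\Sigma^\omega$. The remaining set $F^*$ is closed and nonempty, and none of its nonempty relatively open subsets is small. Choose a vertex $x$ through which a word of $F^*$ passes, and restrict $F^*$ to the words passing through $x$.

We use three standard facts about Polish spaces. A Borel relation has a selection function measurable for the σ-algebra generated by the analytic sets. Analytic sets have the Baire property. A Baire-measurable function is continuous on a dense $G_\delta$ set [Kec95, Theorems 18.1, 21.6 and 8.38].

These give a dense $G_\delta$ set $C\subseteq F^*$ and a continuous choice of an accepting ray from $x$ for each word of $C$. Consider the lagging token that, after each input prefix, advances as far along the input as all the chosen rays for words of $C$ extending that prefix agree. By continuity, it is accepting on every word of $C$.

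By Lemma 2.1, Eve can play from $x$ on the domain $F^*$ against this virtual token and two real lagging tokens at $x$. Her strategy wins against the real tokens, and is accepting on $C$ whatever they do.

There is a finite play after which this strategy never takes a $c$-edge. Otherwise, Adam could alternately make her take a $c$-edge and extend the word into the next of the dense open sets whose intersection is $C$. This would give a word of $C$ on which she is rejecting.

Extend that finite play until both real tokens have caught up, and let $y$ be Eve's vertex. Let $F''$ consist of the words of $F^*$ passing through $y$. From this position she wins the lagging game on $F''$ using only quiet edges. She can do the same from $(y;y,y)$, by treating the two former opponents as virtual tokens and letting one of them play against the new opponents.

As in Section 4, Lemma 2.3 now gives a lag-good subsystem with domain $F''$ and priorities in $[c+1,d]$. By induction, $F''$ is small. But it is a nonempty relatively open subset of $F^*$, a contradiction.

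Finally, suppose that the Borel language of the system is not small. Lemma 2.2(2) gives a closed subset that is not small, and Lemma 2.3 gives a lag-good subsystem on it. This is impossible, so the system is HD. ∎

# 7 Open Problems

Thinness counts all rays in the union of the accepting runs, including rejecting rays assembled from pieces of them. The proof uses rejecting rays in Section 5.

**Open Problem 1.** *Does Theorem A hold if only the number of pairwise disjoint accepting rays is required to be bounded?*

The Borel hypothesis in Theorem C is used only to obtain a winning strategy for Adam when Eve has none.

**Open Problem 2.** *Can Theorem C be proved in ZFC without this hypothesis?*
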